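\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IPC}{\mathsf{IPC}}
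\newcommand{\ILL}{\mathsf{ILL}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Fg}{\mathsf{Fg}}
\newcommand{\Cn}{\mathsf{Cn}}
\newcommand{\btw}{\mathsf{btw}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Fic}{\mathsf{Fi}^\omega_\vdash}
\newcommand{\Thc}{\mathsf{Th}^\omega}

\begin{document}

\title{The range of the Abstract Sahlqvist Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Abstract Sahlqvist Theorem of Fornasiere and Moraschini links the metarules of a logic with the shape of its spectra. It assumes a Sahlqvist axiom, a protoalgebraic logic, and compatibility between the two. We show that the theorem holds for exactly the canonical axioms, and that protoalgebraicity is needed only for the bounded top width laws. For logics with the proof by cases, we characterize the canonical axioms for which existential metarules can replace compatibility. A counterexample shows that compatibility cannot be removed for all Sahlqvist axioms, whatever metarules are used.
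\end{abstract}

\maketitle

\section{Introduction}

The \emph{spectrum} $\Spec_\vdash(\A)$ of an algebra $\A$ relative to a logic $\vdash$ is its poset of meet irreducible deductive filters. The spectrum of the formula algebra is denoted by $\Spec(\vdash)$. Abstract forms of the excluded middle law \cite{LP} and of its weak version \cite{LMR} are known to govern the shape of these posets. Fornasiere and Moraschini \cite{FM} placed such results within a general correspondence theory, which we begin by recalling.

Let $\varphi_1,\dots,\varphi_m$ be arbitrary formulas of the intuitionistic propositional calculus $\IPC$, and let $y,z$ be two further variables. We call
\[
\Phi \;=\; \varphi_1\land y\leq z\ \&\ \cdots\ \&\ \varphi_m\land y\leq z\Longrightarrow y\leq z
\]
a \emph{disjunctive quasiequation}, since in Heyting algebras it amounts to the axiom $\Phi^\lor=\varphi_1\lor\dots\lor\varphi_m$. A poset \emph{validates} $\Phi$ when $\Phi^\lor$ is valid in it as a Kripke frame.

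A logic is \emph{compatible} with $\Phi$ when it can simulate the connectives of the $\varphi_i$. Negation is simulated by the inconsistency lemma, implication by the deduction theorem, and disjunction by the proof by cases. The $\varphi_i$ then act on finite sets of formulas, and $\Phi$ turns into the metarule
\[
\R(\Phi):\qquad
\frac{\Gamma,\varphi_1(\Gamma_1,\dots,\Gamma_n)\rhd\psi\qquad\cdots\qquad\Gamma,\varphi_m(\Gamma_1,\dots,\Gamma_n)\rhd\psi}{\Gamma\rhd\psi}.
\]
The Abstract Sahlqvist Theorem \cite[Thm.~7.15]{FM} asserts the equivalence of the following conditions:
\begin{enumerate}[\normalfont (S1)]
\item The logic $\vdash$ validates $\R(\Phi)$;
\item $\Spec(\vdash)$ validates $\Phi$;
\item $\Spec_\vdash(\A)$ validates $\Phi$, for every algebra $\A$.
\end{enumerate}
It has three hypotheses: the $\varphi_i$ are Sahlqvist formulas, $\vdash$ is protoalgebraic, and $\vdash$ is compatible with $\Phi$. The first makes validity in posets a first order condition $\mathsf{tr}(\Phi)$, which is how (S2) and (S3) are phrased in \cite{FM}.

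Our first result determines the exact role of the first two hypotheses. Call $\Phi$ \emph{canonical} when $\Phi^\lor$ is canonical in the usual sense of intermediate logics. Call it \emph{exceptional} when the $\varphi_i$ are built from $\land,\lnot,0,1$ only and $\Phi^\lor$ is equivalent to one of the bounded top width axioms $\btw_n$ with $n\geq1$.

\begin{Main}\label{M1}
The following hold for a disjunctive quasiequation $\Phi$:
\begin{enumerate}[\normalfont (i)]
\item Conditions \textup{(S1)--(S3)} are equivalent for every protoalgebraic logic compatible with $\Phi$ iff $\Phi$ is canonical;
\item They are equivalent for every logic compatible with $\Phi$ iff $\Phi$ is canonical and not exceptional;
\item If one of $\lor$ and $\to$ occurs in no $\varphi_i$, then $\Phi$ is canonical and its validity in posets is expressed by a first order sentence.
\end{enumerate}
\end{Main}

In particular, for a logic lacking the deduction theorem or the proof by cases, \emph{every} compatible quasiequation is covered. The gain over the Sahlqvist class is substantial. We show that a nontrivial Sahlqvist formula always fails in a frame of depth at most two (Remark~\ref{R:narrow}), so that already the bounded depth axioms lie outside it.

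Compatibility is a more serious matter, because without it $\R(\Phi)$ is not defined. We therefore allow \emph{existential metarules}, whose conclusion asserts the existence of finite sets of formulas with prescribed derivability properties. For logics with the proof by cases, this leads to another exact answer (Theorems~\ref{T:retract} and~\ref{T:explicit}).

\begin{Main}\label{M2}
The following are equivalent for a canonical formula $\varphi$:
\begin{enumerate}[\normalfont (i)]
\item There is a set $\R$ of existential metarules in $\land,\lor,1$ such that, for every protoalgebraic logic $\vdash$ with the proof by cases,
\[
\vdash\text{ validates }\R\iff\Spec(\vdash)\vDash\varphi\iff\Spec_\vdash(\A)\vDash\varphi\text{ for every }\A;
\]
\item The class of Heyting algebras validating $\varphi$ is closed under $\{\land,\lor,1\}$-retracts.
\end{enumerate}
These conditions hold for every $\varphi$ built from $\land,\to,1$, and then $\R$ can be a single first order metarule computable from $\varphi$. All of this remains true if $0$ is added to the three lists of connectives and $\vdash$ is required to have a finite inconsistent set.
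\end{Main}

One might hope that richer metarules would eliminate compatibility for the whole Sahlqvist class. This is impossible, since even the part of the theorem that mentions no metarule fails.

\begin{Main}\label{M3}
There are a Sahlqvist quasiequation $\Psi$ and a protoalgebraic logic in a finite language, with the inconsistency lemma and the proof by cases, for which \textup{(S2)} holds and \textup{(S3)} fails.
\end{Main}

Theorem~\ref{M1} rests on an extension of the canonicity theorem for fragments \cite[Thm.~5.1]{FM} to all canonical formulas (Theorem~\ref{T:frag}). For most fragments the embedding results of \cite{FM} suffice. For pseudocomplemented semilattices the proof in \cite{FM} depends on the Sahlqvist shape, and we give a different one. Part (iii) is a consequence of classical results on intermediate logics \cite{Lee,Ro,Sh,Za}.

The closest precedents of Theorem~\ref{M2} are first order descriptions of particular spectral properties of distributive lattices: bounded Krull dimension \cite{CL} and the omission of a finite forest \cite{BP}. The recursion in our explicit metarule is modelled on these. We do not determine what existential metarules express when they may also use $\lnot$ or $\to$. The last section applies Theorem~\ref{M2} to all axiomatic extensions of intuitionistic linear logic.

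\section{Fragments of $\IPC$ with conjunction}

A \emph{fragment} is a set $\tau$ with $\{\land,1\}\subseteq\tau\subseteq\{\land,\lor,\to,\lnot,0,1\}$. A \emph{$\tau$-algebra} is a $\tau$-subreduct of a Heyting algebra. We write $\A_\ast$ for the poset of meet irreducible (in particular, proper) filters of a $\tau$-algebra $\A$; in a distributive lattice these are the prime filters. The Heyting algebra of upsets of a poset $\X$ is $\Up(\X)$, and $\X\vDash\varphi$ means $\Up(\X)\vDash\varphi$. The map $a\mapsto\{P\in\A_\ast:a\in P\}$ is a $\tau$-embedding of $\A$ into $\Up(\A_\ast)$ \cite[Sec.~5]{FM}.

Let $\V_\varphi$ be the variety of Heyting algebras validating $\varphi$. Two formulas are \emph{equivalent} when they define the same variety, and $\varphi$ is \emph{canonical} when $\A_\ast\vDash\varphi$ for all $\A\in\V_\varphi$. Sahlqvist formulas are canonical and first order definable \cite[Thm.~4.12]{FM}, and so are the inductive formulas of \cite{CPZ}. Among the former are
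\[
\btw_n=\bigvee_{i=1}^{n+1}\lnot\Big(\lnot x_i\land\bigwedge_{j<i}x_j\Big)\qquad(n\geq1).
\]

\begin{Theorem}\label{T:known}
The following hold:
\begin{enumerate}[\normalfont (i)]
\item \textup{\cite{Lee}} A formula without $\to$ is equivalent to $0$, to $x\lor\lnot x$, to some $\btw_n$, or to $1$;
\item \textup{(\cite{Za}, \cite[Sec.~11.3]{CZ}; see also \cite{Ro,Sh})} A formula without $\lor$ is canonical, and the posets validating it are defined by a first order sentence.
\end{enumerate}
\end{Theorem}

Since $\Phi^\lor$ is equivalent to $\bigwedge_i(\varphi_i\to z)\to z$, Theorem~\ref{M1}(iii) follows. The goal of this section is the next result.

\begin{Theorem}\label{T:frag}
Let $\Phi$ be a canonical disjunctive quasiequation in a fragment $\tau$ and $\A$ a $\tau$-algebra. Then $\A\vDash\Phi$ iff $\A_\ast\vDash\Phi$.
\end{Theorem}

The \emph{fork} $\F_n$ consists of a root below $n$ maximal points, $\F_0$ being a singleton. The algebra $\B_n=\Up(\F_n)$ is the power set of $[n]=\{1,\dots,n\}$ with a new top $1$ added.

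\begin{Lemma}\label{L:fork}
Let $\X$ be a poset each of whose points lies below a maximal one, and let a formula $\varphi$ without $\to$ fail at $x\in X$ under some valuation. If $x$ is maximal, then $\F_0\nvDash\varphi$. Otherwise $\F_n\nvDash\varphi$ for some $n\geq1$ such that $x$ lies below $n$ distinct maximal points.
\end{Lemma}

\begin{proof}
The first case is clear. In the second, group the maximal points above $x$ according to the variables of $\varphi$ that they force, and choose one from each group. Together with $x$ they form a fork. Now $x$ forces $\lnot\psi$ iff no maximal point above it forces $\psi$. By induction, restricting the model to this fork does not change the truth of subformulas of $\varphi$ at $x$.
\end{proof}

Let $\A$ be a pseudocomplemented semilattice and $P\in\A_\ast$. Identifying $a$ and $b$ when $a\land p=b\land p$ for some $p\in P$ gives a congruence, because $p\land\lnot a=p\land\lnot(a\land p)$. The class of $1$ is $P$, and we denote the quotient by $\A/P$. If $a_1,\dots,a_k\notin P$, the filters generated by the sets $P\cup\{a_i\}$ have a common element outside $P$, by meet irreducibility. Therefore
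\begin{equation}\label{E:irr}
a_1,\dots,a_k\notin P\ \Longrightarrow\ \text{there are }p\in P\text{ and }c\notin P\text{ with }a_i\land p\leq c\text{ for all }i.
\end{equation}

\begin{Lemma}\label{L:embed}
If $P$ is not maximal and is contained in $n\geq1$ distinct maximal filters, then $\B_n$ embeds into $\A/P$ as a pseudocomplemented semilattice.
\end{Lemma}

\begin{proof}
Put $\C=\A/P$. By \eqref{E:irr}, finitely many elements of $C\smallsetminus\{1\}$ always have an upper bound in $C\smallsetminus\{1\}$. As $P$ is not maximal, there is $a\in C\smallsetminus\{0,1\}$. Choose $d\neq1$ above $a$ and $\lnot a$. Then $\lnot d\leq\lnot a\land\lnot\lnot a=0$.

The elements $b=\lnot\lnot b$ of $\C$ form a Boolean algebra with meet $\land$ and complement $\lnot$ \cite{Fr}. A maximal filter of $\C$ contains exactly one of $b$ and $\lnot b$, for each $b\in C$. Hence distinct maximal filters induce distinct ultrafilters of this Boolean algebra, which therefore has a partition of unity into nonzero elements $e_1,\dots,e_n$. For $S\subseteq[n]$, let $e_S$ be the Boolean join of $\{e_j:j\in S\}$.

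Choose $c\neq1$ above $d$ and above all $e_S$ with $S\neq[n]$. Then $\lnot c=0$. It follows that the map given by $1\mapsto1$, $[n]\mapsto c$, and $S\mapsto e_S$ for $S\neq[n]$ is injective and preserves $\land,\lnot,0,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frag}]
If $\A_\ast\vDash\Phi$, then $\A\vDash\Phi$ because $\A$ embeds into $\Up(\A_\ast)$. For the converse, assume $\A\vDash\Phi$.

Suppose first that $\tau\subseteq\{\land,\lor,0,1\}$. If some $\varphi_i$ is true when all variables are false, it is a theorem of $\IPC$ by monotonicity, and we are done. Otherwise $\varphi_i(a,\dots,a)\leq a$ for all $i$ and $a\in A$. Taking $y=1$ and $z=a$ in $\Phi$ shows that $\A$ is trivial, so $\A_\ast$ is empty.

Next suppose that $\tau$ contains $\to$, or both $\lor$ and $\lnot$. By \cite[Thm.~2.7]{FM}, $\A$ embeds into the $\tau$-reduct of a Heyting algebra $\B$, and this reduct satisfies all universal sentences true in $\A$. So $\B\vDash\Phi$, and $\Up(\B_\ast)\vDash\Phi$ by canonicity. By \cite[Prop.~3.5]{FM}, the embedding induces a $\tau$-embedding of $\Up(\A_\ast)$ into $\Up(\B_\ast)$. Thus $\A_\ast\vDash\Phi$.

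In the remaining case $\A$ is a pseudocomplemented semilattice and $\lor,\to\,\notin\tau$. Suppose that $\Phi^\lor$ fails at some $P\in\A_\ast$. Every proper filter of $\A$ extends to a maximal one, so Lemmas~\ref{L:fork} and~\ref{L:embed} give an $n\geq0$ such that $\B_n\nvDash\Phi^\lor$ and $\B_n$ embeds into $\A/P$. (For $n=0$ the embedding exists because $P$ is proper.) Hence there is a tuple $\vec a$ in $A$ with $\varphi_i(\vec a)\notin P$ for all $i$. By \eqref{E:irr}, there are $p\in P$ and $c\notin P$ with $\varphi_i(\vec a)\land p\leq c$ for all $i$. As $p\nleq c$, this contradicts $\A\vDash\Phi$.
\end{proof}

\begin{Remark}\label{R:narrow}
The Sahlqvist formulas of \cite{FM} are, up to provable equivalence, the $\land,\lor$-combinations of implications $(x_1\land\dots\land x_k\land\nu)\to\pi$, where $k\geq0$, all variables occur negatively in $\nu$, and all occur positively in $\pi$.

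If such an implication is a classical tautology, it is a theorem of $\IPC$. Indeed, let $\sigma$ replace $x_1,\dots,x_k$ by $1$ and the other variables by $0$. By monotonicity, $x_1\land\dots\land x_k$ proves $\nu\to\sigma(\nu)$ and $\sigma(\pi)\to\pi$. Moreover, $\sigma(\nu)\to\sigma(\pi)$ is a tautology without variables, hence a theorem.

Consequently, an unprovable Sahlqvist formula implies a disjunction of classically refutable formulas. It fails in a fork with one maximal point for each disjunct. The axioms bounding the depth by $n\geq2$ hold in all forks, so no set of Sahlqvist quasiequations expresses them. They can be written with $\to$ alone, so Theorem~\ref{M1} applies to them in every logic with the deduction theorem.\qed
\end{Remark}

\section{Abstract algebraic logic}

By a \emph{logic} we mean a finitary, substitution invariant consequence relation on a formula algebra $\Fm$ with denumerably many variables. We assume throughout that it has a theorem $\top(x)$. It is \emph{protoalgebraic} when there is a nonempty finite set $\Delta(x,y)$ with $\emptyset\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$.

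A logic has the \emph{inconsistency lemma} (IL), the \emph{deduction theorem} (DT), or the \emph{proof by cases} (PC) when, for all nonempty tuples of variables $\vec x,\vec y$, there is a finite set ${\sim}\vec x$, $\vec x\Rightarrow\vec y$, or $\vec x\curlyvee\vec y$ such that, respectively,
\begin{align*}
\Gamma\cup\{\vec\alpha\}\text{ is inconsistent}&\iff\Gamma\vdash{\sim}\vec\alpha,\\
\Gamma,\vec\alpha\vdash\vec\beta&\iff\Gamma\vdash\vec\alpha\Rightarrow\vec\beta,\\
\Gamma,\vec\alpha\vdash\psi\text{ and }\Gamma,\vec\beta\vdash\psi&\iff\Gamma,\vec\alpha\curlyvee\vec\beta\vdash\psi,
\end{align*}
for all finite $\Gamma$ and all formulas $\vec\alpha,\vec\beta,\psi$. By adding a theorem, we may take these sets to be nonempty. Every logic with the DT is protoalgebraic.

\begin{Definition}
A \emph{$\tau$-logic} is a logic that has the IL if $\lnot\in\tau$, the DT if ${\to}\in\tau$, the PC if $\lor\in\tau$, and a finite inconsistent set if $0\in\tau$. A logic is \emph{compatible} with $\Phi$ when it is a $\tau$-logic for the least fragment $\tau$ containing the connectives of $\Phi$.
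\end{Definition}

Write $\Fg(X)$ for the deductive filter of an algebra $\A$ generated by $X$, and $\Cn(\Gamma)$ when $\A=\Fm$. The finitely generated deductive filters of $\A$, ordered by $\supseteq$, form a semilattice $\Fic(\A)$ with top $1=\Fg(\emptyset)$. We put $\Thc(\vdash)=\Fic(\Fm)$. As in \cite[Sec.~7]{FM},
\begin{equation}\label{E:spec}
\Spec_\vdash(\A)\cong\Fic(\A)_\ast.
\end{equation}

In a $\tau$-logic, the set $\varphi(\Gamma_1,\dots,\Gamma_n)$ is obtained by reading $\land$ as union, $1$ as a theorem, $0$ as a finite inconsistent set, and $\lnot,\to,\lor$ as $\sim,\Rightarrow,\curlyvee$. The definitions say that these operations make $\Thc(\vdash)$ a $\tau$-algebra, and that
\begin{equation}\label{E:rule}
\vdash\text{ validates }\R(\Phi)\iff\Thc(\vdash)\vDash\Phi.
\end{equation}

A homomorphism $h\colon\Fm\to\A$ induces a map $\hat h\colon\Thc(\vdash)\to\Fic(\A)$, defined by $\Cn(\Gamma)\mapsto\Fg(h[\Gamma])$. Each finite subset of $\Fic(\A)$ lies in the range of some $\hat h$.

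For protoalgebraic logics, the next lemma is contained in the bridge theorems collected in \cite[Sec.~6]{FM}. The case of $\lor$ is known in general \cite{CN,Cz}. The case of $\lnot$ is due to Raftery \cite{Ra} in the protoalgebraic setting (see also \cite{LP}). We give arguments for these two cases that do not use protoalgebraicity.

\begin{Lemma}\label{L:ops}
If $\vdash$ is a $\tau$-logic, then $\Fic(\A)$ is a $\tau$-algebra and each $\hat h$ is a $\tau$-homomorphism.
\end{Lemma}

\begin{proof}
We must show that the witnessing sets define the operations of $\Fic(\A)$. This is clear for $\land$ and $1$. A finite inconsistent set derives a fresh variable, so its values generate $A$; this settles $0$. In the presence of the DT the logic is protoalgebraic, and $\Fg(\vec a)\to\Fg(\vec b)=\Fg(\vec a\Rightarrow\vec b)$ by \cite[Thm.~6.10]{FM}. Below, $F$ is any deductive filter of $\A$.

Assume the PC. We show that
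\[
\Fg(F\cup\{\vec a\})\cap\Fg(F\cup\{\vec b\})=G,\quad\text{where }G=\Fg(F\cup(\vec a\curlyvee\vec b)).
\]
This makes $\Fic(\A)$ a distributive lattice with the required join. The inclusion from right to left is immediate. If $\Gamma\vdash\psi$, then $\bigcup_{\gamma\in\Gamma}(\gamma\curlyvee z)\vdash\psi\curlyvee z$, because $\Thc(\vdash)$ is distributive. So $G_d=\{c:c\curlyvee d\subseteq G\}$ is a deductive filter containing $G$, for each $d\in A$. Let $c$ belong to the left hand side. Each $G_{b_j}$ contains $F$ and $\vec a$, hence $c$. By the symmetry of $\curlyvee$, the filter $G_c$ contains $F$ and $\vec b$, hence $c$. As $x\curlyvee x\vdash x$, we get $c\in G$.

Assume the IL. We show that $F\cup\{\vec a\}$ generates $A$ iff ${\sim}\vec a\subseteq F$. The condition is sufficient because $\vec x,{\sim}\vec x\vdash y$. For necessity, let $N(\vec x,y)={\sim}(\vec x,{\sim}y)$. In a pseudocomplemented semilattice, $w\leq\lnot(u\land\lnot v)$ iff $w\land u\leq\lnot\lnot v$, and $\lnot\lnot$ preserves finite meets. Applied in $\Thc(\vdash)$, this gives
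\[
y\vdash N(\vec x,y),\qquad\emptyset\vdash N(\vec x,x_i),\qquad\bigcup_{\delta\in{\sim}\vec x}N(\vec x,\delta)\vdash{\sim}\vec x,
\]
and $\bigcup_{\gamma\in\Gamma}N(\vec x,\gamma)\vdash N(\vec x,\psi)$ whenever $\Gamma\vdash\psi$. Hence $\{b:N(\vec a,b)\subseteq F\}$ is a deductive filter containing $F$ and $\vec a$. If it is all of $A$, the third displayed rule yields ${\sim}\vec a\subseteq F$.
\end{proof}

Protoalgebraicity will enter through the following lemma, which isolates the method of \cite{LMR} and \cite[Prop.~7.10]{FM}.

\begin{Lemma}\label{L:pull}
Let $\vdash$ be protoalgebraic, $g\colon\Fm\to\A$ a homomorphism, and $U\subseteq\Thc(\vdash)$ finite. There are a homomorphism $h\colon\Fm\to\A$ and $w\in\Thc(\vdash)$ with $\hat h(w)=1$ such that, for all $u,v\in U$,
\[
\hat h(u)=\hat g(u),\qquad\text{and}\qquad\hat g(u)\leq\hat g(v)\text{ implies }w\land u\leq v.
\]
\end{Lemma}

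\begin{proof}
Fix a finite generating set $\Gamma_u$ for each $u\in U$. Consider a triple $(u,v,\psi)$ with $\hat g(u)\leq\hat g(v)$ and $\psi\in\Gamma_v$, so that $g(\psi)\in\Fg(g[\Gamma_u])$. By \cite[Prop.~6.12]{Fo}, there are a finite set $\Sigma\cup\{\chi\}$ and a homomorphism $f\colon\Fm\to\A$ with
\[
\Sigma\vdash\chi,\qquad f[\Sigma]\subseteq g[\Gamma_u]\cup\Fg(\emptyset),\qquad f(\chi)=g(\psi).
\]
Rename variables so that different triples use disjoint sets of variables, none of which occurs in any $\Gamma_u$. Let $h$ agree with $g$ on the variables of the $\Gamma_u$ and with each $f$ on the variables of its triple.

Let $w$ be generated by the following formulas, for all triples: the members of $\Delta(\chi,\psi)$; each $\sigma\in\Sigma$ with $h(\sigma)\in\Fg(\emptyset)$; and, for every other $\sigma\in\Sigma$, the members of $\Delta(\gamma,\sigma)$ for some $\gamma\in\Gamma_u$ with $h(\gamma)=h(\sigma)$. All of them are sent by $h$ into $\Fg(\emptyset)$. By modus ponens for $\Delta$, the set $w\cup\Gamma_u$ derives $\Sigma$, hence $\chi$, hence $\psi$.
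\end{proof}

Our counterexamples will all be logics of the following kind.

\begin{Example}\label{Ex:order}
Let $\D$ be an expansion of a $\tau$-algebra. Put $\Gamma\vdash_{\D}\psi$ when $\D$ satisfies $\bigwedge\Sigma\leq\psi$ for some finite $\Sigma\subseteq\Gamma$. This is a $\tau$-logic, and $\Thc(\vdash_{\D})$ is isomorphic to the $\tau$-reduct of the algebra $\T(\D)$ of term functions $D^\omega\to D$. On members of the variety generated by $\D$, its deductive filters are the semilattice filters.\qed
\end{Example}

\section{Correspondence for compatible logics}

The positive part of Theorem~\ref{M1} is contained in the next statement.

\begin{Theorem}\label{T:corr}
Let $\Phi$ be a canonical disjunctive quasiequation and $\vdash$ a logic compatible with it. Then \textup{(S1)} and \textup{(S2)} are equivalent. They are also equivalent to \textup{(S3)} if $\vdash$ is protoalgebraic, or $\vdash$ has the PC, or $\Phi$ is not exceptional.
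\end{Theorem}

\begin{proof}
By Lemma~\ref{L:ops}, Theorem~\ref{T:frag}, and \eqref{E:spec}, for every $\A$ we have $\Spec_\vdash(\A)\vDash\Phi$ iff $\Fic(\A)\vDash\Phi$. In view of \eqref{E:rule}, this gives the first assertion. Clearly (S3) implies (S2). So assume (S1) and (S2), and let $\A$ be an algebra.

Suppose that $\vdash$ is protoalgebraic and that $\varphi_i(\vec G)\land F\leq H$ in $\Fic(\A)$ for all $i$. Choose $g\colon\Fm\to\A$ and elements $\vec u,s,t$ that $\hat g$ sends to $\vec G,F,H$. Apply Lemma~\ref{L:pull} to the set consisting of $s$, $t$, and the elements $\varphi_i(\vec u)\land s$. We obtain $\varphi_i(\vec u)\land w\land s\leq t$ for all $i$, whence $w\land s\leq t$ by (S1). Applying $\hat h$ gives $F\leq H$. Thus $\Fic(\A)\vDash\Phi$.

Suppose that $\vdash$ has the PC. In $\Thc(\vdash)$ and in $\Fic(\A)$, the quasiequation $\Phi$ then amounts to the equation $\Phi^\lor\approx1$. This equation passes from the former to the latter, because each finite subset of $\Fic(\A)$ lies in the range of a homomorphism $\hat h$.

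Finally, suppose that $\vdash$ lacks both the DT and the PC and that $\Phi$ is not exceptional. Then $\Phi$ contains neither $\lor$ nor $\to$. By Theorem~\ref{T:known}(i), $\Phi^\lor$ is equivalent to $1$, to $0$, or to $x\lor\lnot x$. In the first case (S3) is trivial. In the second, $\Spec(\vdash)$ is empty, so $\emptyset\vdash x$ and all spectra are empty.

In the third case $\lnot$ occurs in $\Phi$, since a lattice term is equivalent to $0$ or $1$. Hence $\vdash$ has the IL. By (S2), $\Thc(\vdash)$ embeds into a Boolean algebra, so it satisfies $\lnot\lnot u=u$. Therefore $\Delta(x,y)={\sim}(x,{\sim}y)$ witnesses protoalgebraicity, and the first part of the argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M1}]
It remains to prove the ``only if'' parts of (i) and (ii).

If $\Phi$ is not canonical, choose $\A\in\V_{\Phi^\lor}$ with $\A_\ast\nvDash\Phi$. The extension of $\IPC$ by the axiom $\Phi^\lor$ is protoalgebraic and has the IL, the DT, and the PC. It satisfies (S1), but the spectrum of $\A$ is $\A_\ast$, so (S3) fails.

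If $\Phi$ is exceptional, then $\Phi^\lor$ is equivalent to $\btw_k$ for some $k\geq1$. Thus $\F_1\vDash\Phi$ and $\F_n\nvDash\Phi$ for $n=k+1$. View the algebras $\B_j$ as pseudocomplemented semilattices, and let $\vdash$ be $\vdash_{\B_1}$. This logic is compatible with $\Phi$. It satisfies (S1), because $\Thc(\vdash)$ embeds into a power of $\B_1$.

The map $\B_1^n\to\B_n$ that sends $(1,\dots,1)$ to $1$, and every other tuple to the set of its nonzero coordinates, is a surjective homomorphism. So $\B_n$ belongs to the variety generated by $\B_1$. Hence $\Spec_\vdash(\B_n)\cong\F_n$, and (S3) fails.
\end{proof}

\section{Correspondence for logics with the proof by cases}

We now drop the IL and the DT, even when the axiom contains $\lnot$ or $\to$.

\begin{Definition}
An \emph{existential metarule} in a fragment $\tau$ is an expression
\[
\forall\vec x\,\Big(\alpha(\vec x)\Longrightarrow\bigvee_{j\in J}\exists\vec y_j\,\beta_j(\vec x,\vec y_j)\Big),
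\]
where $J$ is any set and $\alpha,\beta_j$ are finite conjunctions of inequalities between $\tau$-terms. A $\tau$-logic \emph{validates} it when it holds in $\Thc(\vdash)$.
\end{Definition}

In other words, the variables range over finite sets of formulas and $\leq$ is read as $\vdash$. The metarules $\R(\Phi)$ are those special cases in which $J$ is a singleton, no existential quantifier occurs, and $\alpha$ and $\beta_j$ come from $\Phi$.

We call $\B$ a \emph{$\tau$-retract} of $\A$ when there are $\tau$-homomorphisms $s\colon\B\to\A$ and $r\colon\A\to\B$ with $r\circ s=\mathrm{id}$. Existential metarules in $\tau$ pass to $\tau$-retracts: send the given tuple to $\A$ by $s$, and bring the witnesses back by $r$.

Except in Remark~\ref{R:noPC}, in this section $\tau$ is $\{\land,\lor,1\}$ or $\{\land,\lor,0,1\}$. So the $\tau$-algebras are the distributive lattices with a top, or the bounded ones.

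\begin{Theorem}\label{T:retract}
The following are equivalent for a canonical formula $\varphi$:
\begin{enumerate}[\normalfont (i)]
\item Every Heyting algebra that is a $\tau$-retract of a member of $\V_\varphi$ belongs to $\V_\varphi$;
\item There is a set $\R$ of existential metarules in $\tau$ such that $\D\vDash\R$ iff $\D_\ast\vDash\varphi$, for every $\tau$-algebra $\D$;
\item There is a set $\R$ of existential metarules in $\tau$ such that, for every protoalgebraic $\tau$-logic $\vdash$,
\[
\vdash\text{ validates }\R\iff\Spec(\vdash)\vDash\varphi\iff\Spec_\vdash(\A)\vDash\varphi\text{ for every }\A.
\]
\end{enumerate}
Moreover, every set $\R$ witnessing \textup{(ii)} also witnesses \textup{(iii)}.
\end{Theorem}

The proof reduces a failure of $\varphi$ to finite data. Let $\LL$ be a finite $\tau$-algebra and $\Y$ a finite poset. We call a $\tau$-homomorphism $p\colon\LL\to\Up(\Y)$ \emph{forbidden} when it does not factor, by $\tau$-homomorphisms, through any member of $\V_\varphi$.

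\begin{Lemma}\label{L:forbid}
Let $\varphi$ be canonical and satisfy Theorem~\ref{T:retract}\textup{(i)}, and let $\D$ be a $\tau$-algebra. Then $\D_\ast\vDash\varphi$ iff no forbidden map factors through $\D$.
\end{Lemma}

\begin{proof}
Every $\tau$-homomorphism $h\colon\D\to\E$ extends to a $\tau$-homomorphism $h^+\colon\Up(\D_\ast)\to\Up(\E_\ast)$, namely
\[
h^+(W)=\{Q\in\E_\ast:h^{-1}[Q]\in W\text{ or }h^{-1}[Q]=D\}.
\]
The second alternative never occurs if $0\in\tau$. When $\E$ is finite we have $\E\cong\Up(\E_\ast)$, so $h$ factors through $\Up(\D_\ast)$. This proves the implication from left to right.

For the converse, let $I$ be the set of pairs $i=(\LL_i,\Y_i)$ consisting of a finite subalgebra of $\D$ and a finite subposet of $\D_\ast$. It is directed under inclusion, since $\D$ is locally finite. Fix an ultrafilter $\mathcal U$ on $I$ containing all its principal upsets.

The map $p_i\colon\LL_i\to\Up(\Y_i)$ given by $p_i(a)=\{P\in Y_i:a\in P\}$ factors through $\D$, so it is not forbidden. Write $p_i=e_i\circ f_i$, where $f_i\colon\LL_i\to\A_i$ and $e_i\colon\A_i\to\Up(\Y_i)$ are $\tau$-homomorphisms and $\A_i\in\V_\varphi$. Let $\A=\prod_i\A_i/\mathcal U\in\V_\varphi$. The rule $h(a)=(f_i(a))_i/\mathcal U$ defines a $\tau$-homomorphism $h\colon\D\to\A$. For $P\in\D_\ast$, put
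\[
s(P)=\big\{(b_i)_i/\mathcal U:\{i:P\in e_i(b_i)\}\in\mathcal U\big\}.
\]
This is a filter containing one of $b,b'$ whenever it contains $b\lor b'$. Also $h^{-1}[s(P)]=P$, so $s(P)$ is proper and belongs to $\A_\ast$. The map $s$ is order preserving, because the sets $e_i(b_i)$ are upsets.

Thus $W\mapsto s^{-1}[W]$ is a $\tau$-homomorphism $\Up(\A_\ast)\to\Up(\D_\ast)$, and $s^{-1}[h^+(W)]=W$ for all $W\in\Up(\D_\ast)$. So $\Up(\D_\ast)$ is a $\tau$-retract of $\Up(\A_\ast)$. The latter is in $\V_\varphi$ by canonicity, whence so is the former.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:retract}]
(i)$\Rightarrow$(ii): For a forbidden map $p\colon\LL\to\Up(\Y)$, consider the following statement $\rho_p$ about a $\tau$-algebra $\D$:
\begin{quote}
every homomorphism $f\colon\LL\to\D$ factors through some homomorphism $j\colon\LL\to\LL'$, with $\LL'$ finite, through which $p$ does not factor.
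\end{quote}
This is an existential metarule. Its variables are indexed by the elements of $\LL$ and of the $\LL'$, and its inequalities record their operation tables and the maps $j$.

If $\rho_p$ holds in $\D$, then $p$ does not factor through $\D$. Suppose that $\rho_p$ fails at $f$. Then every finite subalgebra of $\D$ containing $f[L]$ has a homomorphism $e$ to $\Up(\Y)$ with $e\circ f=p$. By compactness of the product space $\Up(\Y)^D$, so does $\D$. By Lemma~\ref{L:forbid}, the set of all $\rho_p$, with $p$ taken up to isomorphism, is as required.

(ii)$\Rightarrow$(i): As $\varphi$ is canonical, a Heyting algebra satisfies $\R$ iff it belongs to $\V_\varphi$. Moreover, $\R$ passes to $\tau$-retracts.

(ii)$\Rightarrow$(iii), with the same $\R$: The first equivalence in (iii) follows from \eqref{E:spec}. Suppose that $\Spec(\vdash)\vDash\varphi$ but $\Spec_\vdash(\A)\nvDash\varphi$. Since (i) holds, Lemma~\ref{L:forbid} gives a forbidden map $p=e\circ f$ with $f\colon\LL\to\Fic(\A)$. Choose $g\colon\Fm\to\A$ and $u_a\in\Thc(\vdash)$ such that $\hat g(u_a)=f(a)$ for all $a\in L$. Apply Lemma~\ref{L:pull} to the finite subalgebra of $\Thc(\vdash)$ generated by the $u_a$.

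The downset ${\downarrow}w$ is a $\tau$-algebra with top $w$, and $a\mapsto w\land u_a$ is a $\tau$-homomorphism $\LL\to{\downarrow}w$. As $\hat h(w)=1$, the restriction of $\hat h$ to ${\downarrow}w$ is also a $\tau$-homomorphism, and the composite is $f$. So $p$ factors through ${\downarrow}w$. But $({\downarrow}w)_\ast$ is isomorphic to the upset $\{P:w\in P\}$ of $\Thc(\vdash)_\ast$, and therefore validates $\varphi$. This contradicts Lemma~\ref{L:forbid}.

(iii)$\Rightarrow$(i): Let a Heyting algebra $\B$ be a $\tau$-retract of $\A\in\V_\varphi$, via $s$ and $r$. Let $\A^\sharp$ be the expansion of $\A$ by all finitary operations on $A$. The logic $\vdash_{\A^\sharp}$ of Example~\ref{Ex:order} is a protoalgebraic $\tau$-logic, and $\T(\A^\sharp)$ consists of all maps $A^\omega\to A$ depending on finitely many coordinates. As a Heyting algebra, $\T(\A^\sharp)$ is in $\V_\varphi$. By canonicity and (iii), it satisfies $\R$.

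The maps $k\mapsto s\circ k\circ r^\omega$ and $k\mapsto r\circ k\circ s^\omega$ make $\T(\B^\sharp)$ a $\tau$-retract of $\T(\A^\sharp)$. So $\T(\B^\sharp)$ satisfies $\R$, and by (iii) its poset of prime filters validates $\varphi$. Hence $\T(\B^\sharp)$ validates $\varphi$, and so does its Heyting subalgebra of constant maps, which is $\B$.
\end{proof}

\begin{Remark}\label{R:noPC}
The PC cannot simply be omitted. The proof of (iii)$\Rightarrow$(i) works for any fragment, in particular for $\{\land,0,1\}$. Each $\Up(\X)$ is a $\{\land,0,1\}$-retract of the Boolean algebra of subsets of $X$, by the map sending a set to the largest upset it contains. So, for this fragment, (iii) holds only when $\varphi$ is equivalent to $0$ or $1$.\qed
\end{Remark}

For formulas without disjunction, one explicit metarule is enough. Fix a formula $\varphi$, read $\lnot\alpha$ as $\alpha\to0$, and let $S$ be the set of its subformulas. A \emph{type} is a set of the form $\{\psi\in S:x\Vdash\psi\}$, for a point $x$ of a Kripke model. It is \emph{proper} if it differs from $S$. The types can be listed effectively, since $\IPC$ is decidable.

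A \emph{defect} of a type $t$ is an implication $\delta=\alpha\to\beta$ in $S\smallsetminus t$ with $\alpha\notin t$. Let $W(t,\delta)$ be the set of types $t'\supseteq t$ with $\alpha\in t'$ and $\beta\notin t'$. This set is nonempty, and its members are proper and strictly larger than $t$.

\begin{Definition}
The metarule $\rho_\varphi$ has a universal variable $a_\psi$ for each $\psi\in S$ and an existential variable $c_t$ for each proper type $t$. If $0\in\tau$, its premises are the inequalities $\bigwedge_{\psi\in S'}a_\psi\leq0$ for the classically unsatisfiable sets $S'\subseteq S$. Otherwise it has no premises. Put $a_t=\bigwedge_{\psi\in t}a_\psi$ and $b_t=\bigvee_{\psi\in S\smallsetminus t}a_\psi$. The conclusion says that $1\leq c_t$ whenever $\varphi\notin t$, and that for every proper $t$,
\begin{equation}\label{E:expl}
c_t\land a_t\ \leq\ b_t\lor\bigvee_{\delta\text{ a defect of }t}\ \bigwedge_{t'\in W(t,\delta)}c_{t'}.
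\end{equation}
\end{Definition}

\begin{Theorem}\label{T:explicit}
Let $\varphi$ be equivalent to a formula built from $\to$ and $\tau\smallsetminus\{\lor\}$. Then $\varphi$ is canonical, and $\R=\{\rho_\varphi\}$ witnesses Conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{T:retract}.
\end{Theorem}

\begin{proof}
Canonicity holds by Theorem~\ref{T:known}(ii), so it suffices to verify (ii). Let $\D$ be a $\tau$-algebra and $\vec a=(a_\psi)_{\psi\in S}$ a tuple in $D$. For $P\in\D_\ast$, put $\tp(P)=\{\psi:a_\psi\in P\}$. By downward recursion on $\tp(P)$, call $P$ \emph{good} when $t=\tp(P)$ is a proper type and, for each defect $\delta$ of $t$, some good $P'\supseteq P$ has $\tp(P')\in W(t,\delta)$.

\begin{Claim}
The conclusion of $\rho_\varphi$ holds for $\vec a$ iff every good point contains $a_\varphi$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Given witnesses $c_t$, we show by downward induction that a good $P$ with $\tp(P)=t$ omits $c_t$. For each defect $\delta$, some good extension of $P$ omits some $c_{t'}$ with $t'\in W(t,\delta)$. Also $b_t\notin P$. So the prime filter $P$ omits the right hand side of \eqref{E:expl}. As $a_t\in P$, we get $c_t\notin P$. Thus $c_t\neq1$, and so $\varphi\in t$.

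Conversely, define ideals $I_t$ by downward recursion. Let $J_{t,\delta}=\bigcap_{t'\in W(t,\delta)}I_{t'}$, and put
\[
I_t=\Big\{c:c\land a_t\leq b_t\lor\bigvee_\delta d_\delta\text{ for some elements }d_\delta\in J_{t,\delta}\Big\}.
\]
We show by downward induction that each filter $G$ disjoint from $I_t$ extends to a good point $P$ with $\tp(P)=t$. The filter generated by $G$ and $a_t$ is disjoint from the ideal generated by $b_t$ and the $J_{t,\delta}$. Let $P$ be a prime filter separating them, so that $\tp(P)=t$. For each $\delta$, the filter $P$ misses $J_{t,\delta}$, hence it misses $I_{t'}$ for some $t'\in W(t,\delta)$. By the inductive hypothesis, $P$ is good.

So if all good points contain $a_\varphi$, then $1\in I_t$ whenever $\varphi\notin t$. We now choose $c_t\in I_t$, and elements $d_{t,\delta}\in J_{t,\delta}$ witnessing this membership, by upward recursion. If $\varphi\notin t$, let $c_t=1$. Otherwise let $c_t$ be the join of $b_t$ and all previously chosen $d_{s,\delta}$ with $t\in W(s,\delta)$. Then $d_{t,\delta}\leq c_{t'}$ for all $t'\in W(t,\delta)$, and \eqref{E:expl} follows.
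\end{proof}

Suppose that $\D_\ast\vDash\varphi$ and that $\vec a$ satisfies the premises. Let $\Y$ be the subposet of good points, together with all maximal points of $\D_\ast$ if $0\in\tau$. The map $W\mapsto\D_\ast\smallsetminus{\downarrow}(Y\smallsetminus W)$ embeds $\Up(\Y)$ into $\Up(\D_\ast)$ and preserves $\land,\to,1$. If $0\in\tau$ it also preserves $0$, since then ${\downarrow}Y=\D_\ast$. Hence $\Y\vDash\varphi$.

Label each good point $P$ by $\tp(P)$. If a point $P\in Y$ is not good, the premises make $\tp(P)$ classically satisfiable. We then label $P$ by the type of a one-point model of $\tp(P)$; such a type has no defects. The labelling is order preserving, and each defect is witnessed higher up in $\Y$. Evaluating variables according to the labels, an induction on $\psi\in S$ shows that a point forces $\psi$ iff $\psi$ is in its label. Thus every good point contains $a_\varphi$, and $\D\vDash\rho_\varphi$ by the Claim.

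Conversely, let a valuation on $\D_\ast$ refute $\varphi$ at $P_0$, and write $t(P)$ for the type of $P$ in this model. Starting from $P_0$ and repeatedly adding witnesses for defects, we get a finite set $Y$ of points of proper type. For $P\in Y$, choose $d_P\in P$ outside all $Q\in Y$ with $P\nsubseteq Q$. If $0\in\tau$, we can also arrange that $\bigwedge_{P\in Y'}d_P=0$ whenever $Y'\subseteq Y$ has no upper bound in $\D_\ast$, since $\bigcup Y'$ then generates the improper filter. Choose $o\in D$ outside all members of $Y$, with $o=0$ if $0\in\tau$, and put
\[
a_\psi=o\lor\bigvee\{d_P:P\in Y\text{ and }\psi\in t(P)\}.
\]
Then $\tp(P)=t(P)$ for $P\in Y$. So all members of $Y$ are good, and $a_\varphi\notin P_0$.

It remains to check the premises when $0\in\tau$. If $S'$ is classically unsatisfiable, no point of a Kripke model forces all of $S'$. So any points $P_\psi\in Y$ with $\psi\in t(P_\psi)$, for $\psi\in S'$, have no common upper bound. By distributivity, $\bigwedge_{\psi\in S'}a_\psi=0$. The Claim now gives $\D\nvDash\rho_\varphi$.
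\end{proof}

This completes the proof of Theorem~\ref{M2}.

\section{A failure of transfer}

In this section we prove Theorem~\ref{M3}. Put
\[
\nu=(\lnot q\to p)\to(\lnot p\lor\lnot q)\qquad\text{and}\qquad\pi=\lnot\lnot q\lor(\lnot p\to q).
\]
The variables $p,q$ occur only negatively in $\nu$ and only positively in $\pi$. So the disjunctive quasiequation $\Psi$ determined by the three formulas
\[
\lnot(p\land\lnot q),\qquad\lnot(q\land\lnot p),\qquad\nu\to\pi
\]
is a Sahlqvist quasiequation.

Let $C$ be the Cantor space and $Z=\{z_c:c\in C\}$ a disjoint copy of its underlying set. Let $\X$ be the poset on $\{r,w,m_1,m_2\}\cup C\cup Z$ with least element $r$ and order generated by
\[
c<z_c<m_1,\qquad c<m_2,\qquad w<m_2\qquad(c\in C).
\]
Topologize it as the sum of $C$, the isolated points $r,w,m_2$, and the one-point compactification $Z\cup\{m_1\}$ of the discrete set $Z$. Let $\D$ be the lattice of clopen upsets. These are the upsets $u$ such that $u\cap C$ is clopen and $u\cap Z$ is cofinite in $Z$ whenever $m_1\in u$. Every principal upset is an intersection of members of $D$. So $\X$ is a Priestley space and $\D_\ast\cong\X$.

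\begin{Lemma}\label{L:fails}
The poset $\X$ does not validate $\Psi$.
\end{Lemma}

\begin{proof}
Let $p$ hold only at $m_1$ and $q$ only at $m_2$. The first two formulas fail at $r$. So does $\pi$, as witnessed by $m_1$ and $w$. The points refuting $\lnot p\lor\lnot q$ are $r$ and the members of $C$. Each lies below some $z_c$, which forces $\lnot q$ but not $p$. Hence $r$ forces $\nu$.
\end{proof}

Consider the following elements of $\D$:
\[
a_1=Z\cup\{m_1\},\qquad a_2=\{m_2\},\qquad a_3=\{w,m_2\},\qquad a_4=X\smallsetminus\{r,w\}.
\]
The lattice $\D$ is pseudocomplemented, the pseudocomplement of a nonzero element being $0$, $a_1$, or $a_3$. Call $u$ \emph{large} when $u\leq a_4$ and $u\nleq a_1\lor a_2$. There is a binary operation $f$ on $D$ such that, for all $u,v$:
\begin{enumerate}[\normalfont (D1)]
\item $a_1\neq0$, $a_1\land a_3=0$, and the elements below $a_3$ are exactly $0<a_2<a_3$;
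\item If $u,v\leq a_1$ are nonzero, then so is $u\land v$;
\item $u\land a_1=0$ implies $u\leq a_3$, and $u\land a_2=0$ implies $u\leq a_1$;
\item $a_3\nleq a_4$, and $u\neq1$ implies $u\leq a_3\lor a_4$;
\item $a_4$ is large, and every large $u$ satisfies $u\land a_1\neq0$ and $a_2\leq u$;
\item If $u$ is large and $0\neq v\leq a_1$, then $f(u,v)$ is large, $f(u,v)\leq u$, and $f(u,v)\land a_1\leq v$.
\end{enumerate}
Only (D6) needs comment. The set $u\cap C$ is nonempty and clopen, and $v$ contains all but finitely many $z_c$. As $C$ has no isolated points, there is a nonempty clopen $N\subseteq u\cap C$ with $z_c\in v$ for all $c\in N$. Take $f(u,v)=N\cup(u\cap v)\cup\{m_2\}$.

\begin{Lemma}\label{L:countable}
If a countable bounded distributive lattice $\E$, with elements $a_1,\dots,a_4$ and an operation $f$, satisfies \textup{(D1)--(D6)}, then $\E_\ast\vDash\Psi$.
\end{Lemma}

\begin{proof}
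By (D1) and (D2), the sets $M_1=\{u:u\land a_1\neq0\}$, $M_2={\uparrow}a_2$, and $W={\uparrow}a_3$ are prime filters, with $W\subsetneq M_2$ and $M_1,M_2$ incomparable. For $P\in\E_\ast$ we have:
\begin{enumerate}[\normalfont (a)]
\item $P\nsubseteq M_1$ iff $P\in\{W,M_2\}$, by (D1) and (D3);
\item If $P\nsubseteq M_2$, then $a_1\in P$, by (D1) and (D3);
\item If $P\subseteq W\cap M_1$, then $P=\{1\}$, by (D4), since $a_3\notin M_1$ and $a_4\notin W$.
\end{enumerate}
In particular, $M_1$ and $M_2$ are the maximal points, and every point lies below one of them.

Enumerate the nonzero elements below $a_1$ as $v_0,v_1,\dots$. Put $u_0=a_4$ and $u_{n+1}=f(u_n,v_n)$. This is a decreasing sequence of large elements, so some prime filter $Q$ contains it and omits $a_1\lor a_2$. We have $Q\nsubseteq W$, as $a_4\in Q$. For $u\in Q$ the element $u\land a_4$ is large, so $Q\subseteq M_1\cap M_2$ by (D5). If $P\supseteq Q$ and $P\nsubseteq M_2$, then $P$ contains every $v_n$ by (b) and (D6), whence $P=M_1$. Thus
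\begin{enumerate}[\normalfont (a)]
\setcounter{enumi}{3}
\item $M_1$ is the only point above $Q$ that is not below $M_2$.
\end{enumerate}

Suppose that a valuation refutes $\Psi^\lor$. Since the first two disjuncts fail, one maximal point $M_p$ forces $p\land\lnot q$, and the other, $M_q$, forces $q\land\lnot p$. Some point $P$ forces $\nu$ but not $\pi$. Then $P\subseteq M_p$, and there is $P'\supseteq P$ with $P'\nsubseteq M_p$ and $P'\subsetneq M_q$. So $P$ lies below both maximal points.

It suffices to find $R\supseteq P$ below both maximal points such that $M_p$ is the only point above $R$ not below $M_q$. Indeed, such an $R$ forces $\lnot q\to p$ and refutes $\lnot p\lor\lnot q$, contradicting $P\Vdash\nu$.

If $M_p=M_1$, then $P'=W$ by (a), so $P=\{1\}$ by (c), and $R=Q$ works by (d). If $M_p=M_2$, take $R=P$ when $P\nsubseteq W$. When $P\subseteq W$, we have $P=\{1\}$ by (c), and we take $R=Q$. In both cases $R\nsubseteq W$, so $R$ works by (a).
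\end{proof}

\begin{proof}[Proof of Theorem~\ref{M3}]
Expand the bounded lattice $\D$ by $\lnot$, the constants $a_1,\dots,a_4$, the operation $f$, and the operation $e$ with $e(u,v)=1$ if $u=v$ and $e(u,v)=0$ otherwise. Let $\vdash$ be the logic $\vdash_{\D}$ of Example~\ref{Ex:order}. It has the IL and the PC, and $\Delta=\{e(x,y)\}$ shows that it is protoalgebraic. As $\Spec_\vdash(\D)\cong\X$, Condition (S3) fails by Lemma~\ref{L:fails}.

For (S2), let $\T=\T(\D)$. This is a countable subalgebra of $\D^I$, where $I=D^\omega$, and $\Spec(\vdash)\cong\T_\ast$. It suffices to show that ${\uparrow}P\vDash\Psi$ for each $P\in\T_\ast$.

For $u,v\in T$, the element $e(u,v)$ is the characteristic function of the set $[u=v]$ of indices at which $u$ and $v$ agree. As $P$ is proper, the sets $[u=v]$ with $e(u,v)\in P$ have the finite intersection property. Extend them to an ultrafilter $\mathcal U$ on $I$. As $P$ is prime, it contains $e(u,v)$ or its complement $e(e(u,v),0)$. Therefore the natural homomorphism $h\colon\T\to\D^I/\mathcal U$ has kernel $\{(u,v):e(u,v)\in P\}$.

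The image $\E$ of $h$ is countable, and it satisfies the universal sentences (D1)--(D6). So $\E_\ast\vDash\Psi$ by Lemma~\ref{L:countable}. Since $u\land e(u,v)\leq v$, every filter containing $P$ is a union of classes of the kernel. Hence $h$ induces an isomorphism from ${\uparrow}P$ onto an upset of $\E_\ast$, and ${\uparrow}P\vDash\Psi$.
\end{proof}

\section{An application to intuitionistic linear logic}

Let $\ILL$ be the logic of commutative FL-algebras, in which the elements above the monoid unit $1$ are designated. We use the following properties of its axiomatic extensions $\vdash$; see \cite{GO} and \cite[Sec.~10]{FM}. They are protoalgebraic and have the PC. Every compact theory is generated by a formula $1\land\alpha$, and on formulas below $1$ the connectives $\land,\lor$ induce the lattice operations of $\Thc(\vdash)$. Lastly,
\begin{equation}\label{E:ldt}
\Gamma,\alpha\vdash\beta\iff\Gamma\vdash(1\land\alpha)^n\to\beta\text{ for some }n\geq1.
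\end{equation}

The correspondence theorem for $\ILL$ in \cite{FM} handles axioms containing $\to$ only for extensions with the DT. The next result covers every extension. It applies, for instance, to the G\"odel--Dummett axiom and to the bounded depth axioms.

\begin{Corollary}
Let $\varphi$ be equivalent to a formula built from $\land,\to,1$. One can compute from $\varphi$ formulas $\varphi^{(1)},\varphi^{(2)},\dots$ of $\ILL$ such that, for every axiomatic extension $\vdash$ of $\ILL$, all spectra $\Spec_\vdash(\A)$ validate $\varphi$ iff some $\varphi^{(n)}$ is a theorem of $\vdash$.
\end{Corollary}

\begin{proof}
Take $\tau=\{\land,\lor,1\}$. Let $a_\psi$ be the formula $1\land x_\psi$, where the $x_\psi$ are distinct variables, and form $a_t$ and $b_t$ as in $\rho_\varphi$. By downward recursion on proper types, define
\[
\beta^n_t=b_t\lor\bigvee_\delta\bigwedge_{t'\in W(t,\delta)}\chi^n_{t'},\qquad\chi^n_t=1\land\big((a_t)^n\to\beta^n_t\big),
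\]
and put $\varphi^{(n)}=\bigwedge_{\varphi\notin t}\chi^n_t$. In every commutative FL-algebra, $\beta^n_t$ and $\chi^n_t$ increase with $n$. By Theorem~\ref{T:explicit}, it suffices to show that $\vdash$ validates $\rho_\varphi$ iff it proves some $\varphi^{(n)}$.

If $\varphi^{(n)}$ is a theorem, substitution instances of the $\chi^n_t$ provide the witnesses $c_t$ for any values of the universal variables. Conversely, let $c_t$ be witnesses for the theories $\Cn(a_\psi)$. By \eqref{E:expl}, \eqref{E:ldt}, and downward induction, $c_t\vdash\chi^n_t$ for all sufficiently large $n$. When $\varphi\notin t$, the theory $c_t$ is $\Cn(\emptyset)$. Hence $\varphi^{(n)}$ is a theorem for all sufficiently large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~N. Ball and A.~Pultr, Forbidden forests in Priestley spaces, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 45 (2004), 2--22.

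\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{CN} P.~Cintula and C.~Noguera, The proof by cases property and its variants in structural consequence relations, \emph{Studia Logica} 101 (2013), 713--747.

\bibitem{CPZ} W.~Conradie, A.~Palmigiano, and Z.~Zhao, Sahlqvist via translation, \emph{Log. Methods Comput. Sci.} 15 (2019).

\bibitem{CL} T.~Coquand and H.~Lombardi, Hidden constructions in abstract algebra: Krull dimension of distributive lattices and commutative rings, arXiv:1801.00097.

\bibitem{Cz} J.~Czelakowski, \emph{Protoalgebraic Logics}, Kluwer, 2001.

\bibitem{Fo} J.~M. Font, \emph{Abstract Algebraic Logic: An Introductory Textbook}, College Publications, 2016.

\bibitem{FM} D.~Fornasiere and T.~Moraschini, Intuitionistic Sahlqvist theory for deductive systems, arXiv:2208.00691. Numbering refers to the arXiv version.

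\bibitem{Fr} O.~Frink, Pseudo-complements in semi-lattices, \emph{Duke Math. J.} 29 (1962), 505--514.

\bibitem{GO} N.~Galatos and H.~Ono, Algebraization, parametrized local deduction theorem and interpolation for substructural logics over FL, \emph{Studia Logica} 83 (2006), 279--308.

\bibitem{LMR} T.~L\'avi\v{c}ka, T.~Moraschini, and J.~G. Raftery, The algebraic significance of weak excluded middle laws, arXiv:2108.09168.

\bibitem{LP} T.~L\'avi\v{c}ka and A.~P\v{r}enosil, Semisimplicity, Glivenko theorems, and the excluded middle, arXiv:2101.03528.

\bibitem{Lee} K.~B. Lee, Equational classes of distributive pseudo-complemented lattices, \emph{Canad. J. Math.} 22 (1970), 881--891.

\bibitem{Ra} J.~G. Raftery, Inconsistency lemmas in algebraic logic, \emph{Math. Log. Quart.} 59 (2013), 393--406.

\bibitem{Ro} P.~H. Rodenburg, \emph{Intuitionistic Correspondence Theory}, PhD thesis, University of Amsterdam, 1986.

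\bibitem{Sh} T.~Shimura, Kripke completeness of some intermediate predicate logics with the axiom of constant domain and a variant of canonical formulas, \emph{Studia Logica} 52 (1993), 23--40.

\bibitem{Za} M.~Zakharyaschev, Canonical formulas for K4. Part II: Cofinal subframe logics, \emph{J. Symbolic Logic} 61 (1996), 421--449.

\end{thebibliography}

\end{document}
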